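\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\pa}{\mathrm{pa}}
\newcommand{\sib}{\mathrm{sib}}
\newcommand{\nb}{\mathrm{nb}}
\newcommand{\bi}{\leftrightarrow}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}

\title[Strict Gaussian causality]{Strict Gaussian causality of ancestral and identifiable mixed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Gaussian model of an acyclic mixed graph is commonly used in place of a causal model with hidden variables, although it need not equal any such model. Fox, K\"aufl and Drton proved that for a chain graph, equality with the hidden variable model of some acyclic digraph can be achieved precisely when the bidirected part is decomposable. We settle the question for all graphs with injective parametrization, a class that includes all ancestral graphs. Equality can be achieved if and only if the model is also the model of a mixed graph with decomposable bidirected part. For maximal ancestral graphs we give a criterion that is checkable in polynomial time: every bidirected cycle of length at least four must have a chord that is bidirected or invisible. For arbitrary simple graphs the first condition remains necessary up to closure. An example on four nodes shows that it is not necessary for general acyclic mixed graphs.
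\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Linear structural equation models with correlated errors are represented by mixed graphs, whose bidirected edges stand for unobserved common causes. Taking this reading literally raises a question. Is the model of a given mixed graph exactly the set of distributions generated by some acyclic digraph with hidden nodes? Fox, K\"aufl and Drton \cite{FKD} answered the question for chain graphs and named ancestral graphs as the next case to be treated. This paper answers it for a class that contains all ancestral graphs. We first fix notation and state the results.

A mixed graph $\cG=(V,D,B)$ has directed edges $u\to v$ in $D$, bidirected edges $u\bi v$ in $B$, and no self-loops. All our graphs are \emph{acyclic}, meaning that $(V,D)$ has no directed cycle. The parents and the siblings of $v$ form the sets $\pa(v)=\{u:u\to v\}$ and $\sib(v)=\{u:u\bi v\}$. Let $\mathit{PD}(B)$ be the set of positive definite $V\times V$ matrices whose off-diagonal entries vanish outside $B$. The equations
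\[
X_v=\sum_{u\in\pa(v)}\lambda_{uv}X_u+\epsilon_v,\qquad v\in V,
\]
with Gaussian errors of covariance matrix $\Omega\in\mathit{PD}(B)$, give $X$ the covariance matrix
\begin{equation}\label{eq:param}
\Sigma=(I-\Lambda)^{-T}\Omega(I-\Lambda)^{-1},
\end{equation}
where $\Lambda=(\lambda_{uv})$ is supported on $D$. Means play no role, so we identify the model $\N(\cG)$ with the set of matrices \eqref{eq:param}. Its closure within the positive definite cone is $\overline{\N(\cG)}$. An acyclic digraph is a mixed graph with $B=\emptyset$. For a graph $\cD$ with vertex set $U\supseteq V$, we write $\N_V(\cD)$ for the set of $V\times V$ blocks of the matrices in $\N(\cD)$, and we call the nodes in $U\setminus V$ \emph{hidden}.

\begin{definition}[\cite{FKD}]
The graph $\cG$ is \emph{strictly Gaussian causal} if $\N(\cG)=\N_V(\cD)$ for some acyclic digraph $\cD$ whose vertex set contains $V$.
\end{definition}

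Neither the number of hidden nodes nor the edges among them are restricted. The known result concerns \emph{decomposable} bidirected parts $(V,B)$, which are those without induced cycles of length four or more. It builds on work of Drton and Yu \cite{DY} for graphs with $D=\emptyset$.

\begin{theorem}[\cite{FKD}]\label{thm:FKD}
If $(V,B)$ is decomposable, then $\N(\cG)=\N_V(\cD)$ for the digraph $\cD$ that adds to $(V,D)$ one hidden common parent for each clique of $(V,B)$ with at least two nodes. If $\cG$ is a chain graph, that is, has no semi-directed cycle, then $\cG$ is strictly Gaussian causal only if $(V,B)$ is decomposable.
\end{theorem}

We consider larger classes. A graph is \emph{simple} if no two nodes are joined by two edges. It is \emph{identifiable} if the map $(\Lambda,\Omega)\mapsto\Sigma$ is injective. Identifiable graphs are characterized in \cite{DFS} and are called arid in \cite{SER}. A graph is \emph{ancestral} if no node is an ancestor of one of its siblings. An ancestral graph is \emph{maximal} if any two non-adjacent nodes are m-separated by some set \cite{RS}. Each class in the list
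\[
\text{chain},\quad\text{maximal ancestral},\quad\text{ancestral},\quad\text{identifiable},\quad\text{simple}
\]
is properly contained in the next; see \cite{RS,DFS}.

Outside the class of chain graphs, decomposability is not necessary, because it is not preserved when passing to another graph with the same model \cite{FKD}. Our main result says that for identifiable graphs nothing else goes wrong.

\begin{theorem}\label{thm:main}
An identifiable mixed graph $\cG$, and in particular an ancestral graph, is strictly Gaussian causal if and only if $\N(\cG)=\N(\cG')$ for an acyclic mixed graph $\cG'$ with decomposable bidirected part.
\end{theorem}

We derive this from a statement about all simple graphs. It also shows that $\cG'$ can be found among the finitely many simple graphs with the adjacencies of $\cG$.

\begin{theorem}\label{thm:simple}
If $\cG$ is simple and strictly Gaussian causal, then there is a simple graph $\cG'$ with the same adjacencies as $\cG$ and with decomposable bidirected part such that
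\[
\N(\cG)\subseteq\N(\cG')\subseteq\overline{\N(\cG)}.
\]
\end{theorem}

For maximal ancestral graphs no search is needed. The criterion uses a notion due to Zhang \cite{Zhang}.

\begin{definition}
For an edge $t\to v$ of an ancestral graph, let $K(t,v)$ be the connected component of $t$ in the bidirected graph induced on $\pa(v)$. The edge is \emph{invisible} if every parent and every sibling of a node in $K(t,v)$ is adjacent to $v$. Otherwise it is \emph{visible}.
\end{definition}

\begin{theorem}\label{thm:mag}
A maximal ancestral graph $\cG=(V,D,B)$ is strictly Gaussian causal if and only if it satisfies the following condition.
\begin{itemize}
\item[$(\ast)$] Every cycle of length at least four in $(V,B)$ has a chord in $\cG$ that is a bidirected edge or an invisible directed edge.
\end{itemize}
This condition can be checked in polynomial time.
\end{theorem}

A bidirected cycle in a chain graph has no directed chord, so Theorem~\ref{thm:mag} contains the chain graph theorem of \cite{FKD}.

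\begin{example}
The graph formed by the cycle $1\bi2\bi3\bi4\bi1$ and the chord $1\to3$ is strictly Gaussian causal. Adding a fifth node with the single edge $5\to1$ makes the chord visible, and the new graph is not strictly Gaussian causal. Both graphs are maximal ancestral, and neither is a chain graph.
\end{example}

One might hope that Theorem~\ref{thm:main} holds for every acyclic mixed graph. It does not.

\begin{theorem}\label{thm:counter}
The graph on $\{1,2,3,4\}$ with edges $1\bi2\bi3\bi4\bi1$, $1\to2$ and $3\to2$ is strictly Gaussian causal, but no acyclic mixed graph with decomposable bidirected part has the same model.
\end{theorem}

The argument in \cite{FKD} rests on a description of the model by conditional independences, which identifiable graphs need not admit. We instead degenerate the parameters of the hidden variable model, and use the resulting limits to build $\cG'$ from $\cD$. The construction resembles the maximal arid projection of \cite{SER}, but the two differ, because the arid projection of a simple graph may have additional adjacencies. Our limits make two variables dependent and all others independent. Evans \cite{EvansDep} constructs distributions of this kind for nonparametric models. The final step is a form of the sign-change argument of \cite{DY,FKD}. The state of the Gaussian problem is noted in \cite{EvansMargins}, and a related question for discrete models is solved in \cite{EvansFree}.

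Section~\ref{sec:suff} shows that $(\ast)$ is sufficient. Section~\ref{sec:prelim} prepares the algebraic tools for Section~\ref{sec:simple}, in which Theorems~\ref{thm:main} and~\ref{thm:simple} are proved. The necessity of $(\ast)$ is the subject of Section~\ref{sec:mag}, and Theorem~\ref{thm:counter} that of Section~\ref{sec:counter}. Section~\ref{sec:disc} describes what remains open.

\section{Ancestral graphs with invisible chords}\label{sec:suff}

In this section $\cG=(V,D,B)$ is ancestral. We add bidirected edges parallel to directed ones without changing the model, and show that under $(\ast)$ this produces a decomposable bidirected part. The symbols $\pa$ and $\sib$ refer to $\cG$. For a set of bidirected edges $B^+\supseteq B$, let $\nb(v)$ consist of $v$ and its neighbors in $(V,B^+)$.

\begin{definition}
The set $B^+$ is \emph{admissible} if every edge in $B^+\setminus B$ joins two nodes $t,v$ with
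\begin{equation}\label{eq:adm}
t\to v\in D,\qquad \pa(t)\subseteq\pa(v),\qquad \nb(t)\subseteq\nb(v).
\end{equation}
For such an edge we write $t\prec v$.
\end{definition}

Containment of neighborhoods is used similarly in \cite{DR}. Since $\cG$ is simple, a parent of $v$ that lies in $\nb(v)$ satisfies $t\prec v$. It follows that $\prec$ is transitive.

\begin{lemma}\label{lem:adm}
If $B^+$ is admissible, then $\N(V,D,B^+)=\N(\cG)$.
\end{lemma}

\begin{proof}
The inclusion $\supseteq$ is clear. Take a distribution in $\N(V,D,B^+)$ with errors $\epsilon_v$, and let $\tilde\epsilon_v$ be the residual of $\epsilon_v$ after regression on $\{\epsilon_t:t\prec v\}$. By \eqref{eq:adm}, $X_v-\tilde\epsilon_v$ is a linear combination of the $X_p$ with $p\in\pa(v)$. It remains to show that $\tilde\epsilon_u$ and $\tilde\epsilon_v$ are uncorrelated when $u\ne v$ are not joined in $B$.

If $u\prec v$, then by transitivity $\tilde\epsilon_u$ is a combination of the variables on which $\epsilon_v$ was regressed. The case $v\prec u$ is symmetric. Otherwise $u\notin\nb(v)$. Let $s\preceq u$ and $s'\preceq v$. Then $s'\notin\nb(s)$, since otherwise $s'\in\nb(u)$ and so $u\in\nb(s')\subseteq\nb(v)$. Hence all such $\epsilon_s$ and $\epsilon_{s'}$ are uncorrelated.
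\end{proof}

\begin{lemma}\label{lem:invisible}
If $B^+$ is admissible and $t\prec v$, then $t\to v$ is invisible.
\end{lemma}

\begin{proof}
If $k\prec v$, then the siblings of $k$ lie in $\nb(v)$, so those that are parents of $v$ are also $\prec v$. Hence $k\prec v$ for all $k\in K(t,v)$. The parents and siblings of these nodes lie in $\pa(v)\cup\nb(v)$ and are therefore adjacent to $v$ in $\cG$.
\end{proof}

In an ancestral graph, the paths $z\to k\to v$ and $z\bi k\to v$ restrict the possible edges between $z$ and $v$. Checking the cases shows that for an invisible edge $t\to v$,
\begin{equation}\label{eq:K}
\pa(k)\subseteq\pa(v)\quad\text{and}\quad\sib(k)\subseteq K(t,v)\cup\sib(v)\qquad\text{for all }k\in K(t,v).
\end{equation}

\begin{proposition}\label{prop:maximal}
Let $B^+$ be an inclusion-maximal admissible set. Then $\cG$ satisfies $(\ast)$ if and only if $(V,B^+)$ is decomposable.
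\end{proposition}

\begin{proof}
If $(V,B^+)$ is decomposable, then $(\ast)$ follows from Lemma~\ref{lem:invisible}. Conversely, assume $(\ast)$, and suppose that $(V,B^+)$ has an induced cycle of length at least four. Number the nodes in topological order. Among the shortest such cycles, choose one with the largest sum of labels. An edge whose ends satisfy $\nb(t)\subseteq\nb(v)$ cannot lie on it, so all its edges are in $B$. By $(\ast)$ it has an invisible chord $t\to v$, and $t\notin\nb(v)$. Put
\[
K=K(t,v),\qquad K^+=\{k':k'\preceq k\text{ for some }k\in K\}.
\]
By \eqref{eq:adm} and \eqref{eq:K}, the nodes in $K^+$ and all their parents belong to $\pa(v)$.

We claim that there is a node $z\notin K^+\cup\nb(v)$ with $k\prec z$ for some $k\in K$. If there is none, then \eqref{eq:K} gives $\nb(k)\subseteq K^+\cup\nb(v)$ for all $k\in K$, and hence for all $k\in K^+$. Let $Y=\{y:v\preceq y\}$, and add to $B^+$ all edges between $K^+$ and $Y$. We check that the enlarged set is admissible.

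The first two conditions in \eqref{eq:adm} hold for the new edges. So does the third, because the new neighborhood of a node in $K^+$ is contained in $K^+\cup\nb(v)$, while that of a node in $Y$ contains this set. Now consider an old pair $a\prec b$. The neighborhood of $a$ changes only if $a\in Y$ or $a\in K^+$. If $a\in Y$, then $b\in Y$, and both nodes gain $K^+$. If $a\in K^+$, then $a$ gains $Y$, and $b\in K^+\cup\nb(v)$. Either $b\in K^+$ gains $Y$ too, or $b\in\nb(v)\subseteq\nb(y)$ for all $y\in Y$. The enlarged set is thus admissible and contains $t\bi v$. This contradicts maximality and proves the claim.

Let $k\in K$ satisfy $k\prec z$, and let $w\in\sib(k)$. Then $w\in\nb(z)\setminus\{z\}$. We cannot have $z\prec w$, since $k$ would be an ancestor of its sibling. So $w\prec z$ or $w\in\sib(z)$.
\begin{itemize}
\item If $w\in K$, then $w\in\sib(z)$ would give $z\in K\cup\sib(v)$ by \eqref{eq:K}. Hence $w\prec z$.
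\item If $w\notin K$, then $w\in\sib(v)$, and $w\prec z$ would give $v\in\nb(z)$. Hence $w\in\sib(z)$.
\end{itemize}
As $K$ is connected, we conclude that $t\prec z$, and that each node outside $K$ with a sibling in $K$ is a sibling of both $z$ and $v$.

Follow the cycle from $t$ in both directions, and let $w,w'$ be the first nodes outside $K$. They are siblings of $v$, so they are the two neighbors of $v$ on the cycle and are not joined in $B^+$. Hence $(z,w,v,w')$ is an induced cycle of $(V,B^+)$. The chosen cycle must then have length four and equal $(t,w,v,w')$. But $z$ is a child of $t$, so the new cycle has a larger sum of labels, a contradiction.
\end{proof}

\begin{proof}[Proof of sufficiency and of the complexity claim in Theorem~\ref{thm:mag}]
Under $(\ast)$, Lemma~\ref{lem:adm}, Proposition~\ref{prop:maximal} and Theorem~\ref{thm:FKD} show that $\cG$ is strictly Gaussian causal.

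To compute a maximal admissible set, start from $B$ and go through the edges $t\to v$ once. For each, add $t\bi v$ and then repeatedly add the edges demanded by the third condition in \eqref{eq:adm}. Keep the result if it is admissible, and discard it otherwise. The added edges lie in every admissible set that contains $t\bi v$ and the current set, so the final set is maximal. This procedure and the test for decomposability take polynomial time.
\end{proof}

\section{Inverses, closures and contractions}\label{sec:prelim}

We collect facts about the parametrization \eqref{eq:param}. Let $\Z(\cG)$ and $\Z_V(\cD)$ be the Zariski closures of $\N(\cG)$ and $\N_V(\cD)$ in the space of real symmetric matrices. These varieties are irreducible. They contain the matrices obtained from all symmetric $\Omega$ with the required zeros, whether positive definite or not. For $u\ne v$, let $J_{uv}$ be the identity matrix with the entries $(u,v)$ and $(v,u)$ replaced by $1/2$.

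The first lemma is essentially known. It combines the stepwise inversion of \cite{BP,DFS} with the fact that equivalent simple graphs have the same adjacencies \cite{NMEB}.

\begin{lemma}\label{lem:inverse}
Let $\cG$ be simple. There are a Zariski open set $O_\cG$ of symmetric matrices and a rational map $\Omega_\cG$, regular on $O_\cG$, with the following properties.
\begin{enumerate}
\item[(a)] If $\Sigma\in O_\cG$ is of the form \eqref{eq:param}, then $\Omega=\Omega_\cG(\Sigma)$. Every positive definite matrix in $\Z(\cG)\cap O_\cG$ belongs to $\N(\cG)$.
\item[(b)] If $\Sigma$ is positive definite and $\sigma_{pv}=0$ for all edges $p\to v$, then $\Sigma\in O_\cG$ and $\Omega_\cG(\Sigma)=\Sigma$.
\item[(c)] If $u,v$ are adjacent, then $J_{uv}\in\N(\cG)$. Otherwise $J_{uv}\notin\Z(\cG)$.
\item[(d)] If $\cG'$ is simple, has the same adjacencies as $\cG$, and $\N(\cG)\subseteq\N(\cG')$, then $\N(\cG')\subseteq\overline{\N(\cG)}$.
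\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell_v$ be column $v$ of $I-\Lambda$, so that $\omega_{uv}=\ell_u^T\Sigma\ell_v$. Since $\cG$ is simple,
\[
\ell_p^T\Sigma\ell_v=0\qquad\text{for all }p\in\pa(v).
\]
Given the columns that precede $v$ in a topological order, this is a square linear system for $(\lambda_{pv})_{p\in\pa(v)}$. Let $O_\cG$ be the set on which all these systems are successively nonsingular. Solving them defines $\Lambda_\cG(\Sigma)$, and we put $\Omega_\cG=(I-\Lambda_\cG)^T\Sigma(I-\Lambda_\cG)$.

The entries of $\Omega_\cG$ at non-adjacent pairs vanish on $\N(\cG)\cap O_\cG$, hence on $\Z(\cG)\cap O_\cG$. This gives (a). In the situation of (b), induction shows that each system has matrix $\Sigma_{\pa(v),\pa(v)}$ and solution zero. The first part of (c) is immediate, and the second follows from (a) and (b).

For (d), the rational inverse shows that $\dim\Z(\cG)$ equals the number of nodes plus the number of edges. The same holds for $\cG'$, so $\Z(\cG)=\Z(\cG')$ by irreducibility. As $I\in O_\cG$, a dense set of parameters of $\cG'$ is mapped into $O_\cG$, and thus into $\N(\cG)$ by (a).
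\end{proof}

\begin{lemma}\label{lem:closed}
If $\cG$ is identifiable, then $\N(\cG)=\overline{\N(\cG)}$.
\end{lemma}

\begin{proof}
Let a sequence in $\N(\cG)$ converge to a positive definite matrix. It suffices to show that the corresponding matrices $\Lambda$ converge, which we do column by column in topological order. Suppose the columns before $v$ converge. Then the blocks of $(\Lambda,\Omega)$ indexed by the nodes before $v$ converge to valid parameters. Column $v$ solves the equations $\ell_w^T\Sigma\ell_v=0$, where $w$ ranges over the earlier nodes outside $\sib(v)$. By \cite[Lemma~2]{DFS}, identifiability means that the matrix of this system has full column rank for all valid parameters. In particular this holds in the limit, so the solutions converge.
\end{proof}

The next operation merges a node into one of its children.

\begin{definition}
Let $\cF$ be an acyclic mixed graph whose vertex set contains $V$, and let $t\to c$ be an edge. Assume that $t\notin V$, or that $t\in V$ and $t\bi c$ is also an edge. To \emph{contract $t$ into $c$}, add $p\to c$ for every parent $p$ of $t$, and add $c\bi s$ for every sibling $s\ne c$ of $t$. If $t\notin V$, also add $c\bi s$ for every child $s\ne c$ of $t$, and then delete $t$. If $t\in V$, delete all edges at $t$ except $t\bi c$.
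\end{definition}

A topological order of $\cF$ remains topological after a contraction.

\begin{lemma}\label{lem:contract}
If $\cF'$ arises from $\cF$ by a contraction, then $\Z_V(\cF')\subseteq\Z_V(\cF)$.
\end{lemma}

\begin{proof}
Fix parameters $(\Lambda',\Omega')$ for $\cF'$ and a number $\delta\ne0$. Let $Q$ be the set of nodes $s$ for which the contraction adds $c\bi s$. We define parameters for $\cF$. Put $\lambda_{tc}=1/\delta$, and
\begin{align*}
\lambda_{pt}&=\delta\lambda'_{pc},&\lambda_{pc}&=0&&\text{for parents }p\text{ of }t,\\
\omega_{ts}&=\delta\omega'_{cs},&\omega_{cs}&=0&&\text{for }s\in Q\text{ a sibling of }t,\\
\lambda_{ts}&=\delta\omega'_{cs},&\omega_{cs}&=0&&\text{for the other }s\in Q.
\end{align*}
If $t\notin V$, put $\omega_{tt}=1$ and $\omega_{tc}=0$. If $t\in V$, put $\omega_{tt}=\omega'_{tt}$ and $\omega_{tc}=\omega'_{tc}-\omega_{tt}/\delta$. In both cases put $\omega_{cc}=\omega'_{cc}-2\omega_{tc}/\delta-\omega_{tt}/\delta^2$. The remaining edges at $t$ get the value zero, and all other parameters are copied from $(\Lambda',\Omega')$. The matrix $\Omega$ may be indefinite, in which case covariances are computed formally by bilinearity.

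Substitute $X_t=\epsilon_t+\delta\sum_{p\in\pa(t)}\lambda'_{pc}X_p$ into the equations of the children of $t$, and discard $X_t$ if $t\notin V$. The equation of $c$ now has coefficients $\lambda'_{pc}$ and error $\epsilon_c+\epsilon_t/\delta$. This error has variance $\omega'_{cc}$, and its covariance with the new error at any other remaining node $s$ is $\omega'_{cs}$. All other coefficients and error covariances differ from those in $(\Lambda',\Omega')$ by $O(\delta)$. As $\delta\to0$, we obtain points of $\Z_V(\cF)$ that converge to the given point of $\N_V(\cF')$.
\end{proof}

\section{Simple graphs}\label{sec:simple}

Throughout this section, $\cG$ is simple and $\cD=(U,E)$ is an acyclic digraph with $\N_V(\cD)=\N(\cG)$. Fix a topological order $<$ of $\cD$, and let $\eta_h$, $h\in U$, be its independent errors. Our aim is the following fact.

\begin{proposition}\label{prop:hull}
There is a simple graph $\cG'=(V,D',B')$, all of whose adjacencies are adjacencies of $\cG$, with the following property. Every matrix in $\N_V(\cD)$ has the form \eqref{eq:param} for $\cG'$, with $\Omega$ a sum of matrices $bb^T$ in which each vector $b$ is supported on a clique of $(V,B')$.
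\end{proposition}

We first show how it implies the theorems.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:simple}]
The proposition gives $\N(\cG)\subseteq\N(\cG')$. By Lemma~\ref{lem:inverse}(c), the two graphs have the same adjacencies, and by Lemma~\ref{lem:inverse}(d), $\N(\cG')\subseteq\overline{\N(\cG)}$.

Suppose that $(V,B')$ has an induced cycle $1,\dots,m$ with $m\ge4$. Reading indices modulo $m$, define
\[
f(\Omega)=\sum_{i=1}^m\omega_{ii}-2\sum_{i=1}^m|\omega_{i,i+1}|.
\]
A clique meets the cycle in at most two nodes, and these are consecutive. Hence $f(bb^T)\ge0$ for $b$ supported on a clique. Since $f$ is superadditive, Proposition~\ref{prop:hull} and Lemma~\ref{lem:inverse}(a) give $f\circ\Omega_{\cG'}\ge0$ on $\N(\cG)\cap O_{\cG'}$.

Choose $\rho$ with $1/2<\rho<1/(2\cos(\pi/m))$. Let $\Omega_0$ have unit diagonal, the entry $\rho$ on the edge $1\bi2$, the entry $-\rho$ on the other edges of the cycle, and zeros elsewhere. Its block on the cycle has eigenvalues $1-2\rho\cos((2k+1)\pi/m)>0$. So $\Omega_0\in\N(\cG')\subseteq\overline{\N(\cG)}$. By Lemma~\ref{lem:inverse}(b), the function $f\circ\Omega_{\cG'}$ is continuous at $\Omega_0$ and takes the value $m(1-2\rho)<0$ there. This contradiction proves Theorem~\ref{thm:simple}.

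If $\cG$ is identifiable, then Lemma~\ref{lem:closed} yields $\N(\cG)=\N(\cG')$. The converse implication in Theorem~\ref{thm:main} is part of Theorem~\ref{thm:FKD}.
\end{proof}

To construct $\cG'$ we begin with the usual latent projection. For $v\in V$, let $R_v$ consist of $v$ and the hidden nodes that have a directed path to $v$ on which all nodes but $v$ are hidden. Put $R_A=\bigcup_{a\in A}R_a$. The latent projection $\cH$ is the acyclic mixed graph on $V$ that has $u\to v$ if $u$ is a parent in $\cD$ of a node in $R_v$, and $u\bi v$ if $u\ne v$ and $R_u\cap R_v\ne\emptyset$. Eliminating the hidden variables gives structural equations for $\cH$ in which $\epsilon_v$ is a linear combination of the $\eta_h$ with $h\in R_v$. In particular, $\N(\cG)\subseteq\N(\cH)$.

\begin{definition}
A \emph{cluster} is a set $A\subseteq V$ with a \emph{root} $r\in A$ that is obtained from a singleton by the following rules, applied in $\cH$.
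\begin{enumerate}
\item[(C1)] If $x\notin A$ has both a child and a sibling in $A$, then $A\cup\{x\}$ is a cluster with root $r$.
\item[(C2)] If $r\to x$ and $x$ has a sibling in $A$, then $A\cup\{x\}$ is a cluster with root $x$.
\end{enumerate}
\end{definition}

A cluster consists of ancestors of its root and is connected by bidirected edges.

\begin{lemma}\label{lem:cluster}
Let $A$ be a cluster with root $r$. If $x\ne r$ lies in $A$, or has a child or a sibling in $A$ in the graph $\cH$, then $x$ and $r$ are adjacent in $\cG$.
\end{lemma}

\begin{proof}
We show by induction on the construction of $A$ that contractions turn $\cD$ into a graph $\cF_A$ on $(U\setminus R_A)\cup A$ that contains at least the following edges:
\begin{enumerate}
\item[(i)] every edge $p\to s$ of $\cD$ with $s\notin R_A$ and $p\notin R_A\setminus\{r\}$;
\item[(ii)] $p\to r$ for every $p\notin R_A$ that has a child in $R_A$ in $\cD$;
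\item[(iii)] $r\bi s$ for every $s\notin R_A$ that has a hidden parent in $R_A$ in $\cD$;
\item[(iv)] $r\bi a$ for every $a\in A\setminus\{r\}$.
\end{enumerate}

Let $x\in V\setminus A$. The set $R_A$ contains the hidden parents of its members, so each hidden node of $R_x\setminus R_A$ has a child in $R_x\setminus R_A$. We may therefore contract these hidden nodes of $\cF_A$ into $x$, in reverse topological order. Call the result $\cF_{A,x}$. In this graph, a node outside $R_A\cup R_x$ is a parent of $x$ if it has a child in $R_x\setminus R_A$ in $\cD$. It is a sibling of $x$ if it has a hidden parent in $R_x\setminus R_A$ in $\cD$. The same operation, applied to $\cD$ with $A=\emptyset$, starts the induction.

The graph $\cF_{A,x}$ has three further properties.
\begin{itemize}
\item If $x$ has a child in $A$ in $\cH$, then $x\to r$, by (ii).
\item If $r\to x$ in $\cH$, then $r\to x$. Indeed, $r$ has a child in $R_x$, and this child lies outside $R_A$ because $R_A$ consists of ancestors of $r$. So (i) applies.
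\item If $x$ has a sibling in $A$ in $\cH$, then $r\bi x$. Indeed, on a path through hidden nodes from $R_A\cap R_x$ to $x$, the last node in $R_A$ has a child $s\in R_x\setminus R_A$. Then $r\bi s$ by (iii), and $s$ equals $x$ or is contracted into $x$.
\end{itemize}
Under (C1) we can thus contract $x$ into $r$, and under (C2) we can contract $r$ into $x$. In both cases the resulting graph contains the edges (i)--(iv) for $A\cup\{x\}$. This completes the induction.

For $x$ as in the lemma, $\cF_A$ or $\cF_{A,x}$ has an edge between $x$ and $r$, so its model on $V$ contains $J_{xr}$. Lemma~\ref{lem:contract} gives $J_{xr}\in\Z_V(\cD)=\Z(\cG)$, and Lemma~\ref{lem:inverse}(c) gives the adjacency.
\end{proof}

For the rest of the section, parents, children and siblings refer to $\cH$. Let $A_v$ be the cluster obtained from $\{v\}$ by applying (C1) as long as possible. If a cluster $A$ contains $s$, then repeating the steps that build $A_s$ shows that $A\cup A_s$ is a cluster with the same root. In particular, $s\in A_v$ implies $A_s\subseteq A_v$.

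The next lemma uses that the matrices $J_{xy}$ lie in $\N_V(\cD)$ itself, and not merely in its closure.

\begin{lemma}\label{lem:exact}
Let $x<y$ be adjacent in $\cG$. If $\cH$ does not contain $x\to y$, then $x$ has a sibling in $A_y$ and $y$ has a sibling in $A_x$.
\end{lemma}

\begin{proof}
This is clear if $x\bi y$, so let $x,y$ be non-adjacent in $\cH$. We have $J_{xy}\in\N(\cG)\subseteq\N(\cH)$. Take corresponding parameters of $\cH$, so that $\Omega=(I-\Lambda)^TJ_{xy}(I-\Lambda)$, and put $L_w=\{p<x:\lambda_{pw}\ne0\}$ for $w\in V$. Then
\[
0=\omega_{xy}=\tfrac12+\sum_q\lambda_{qx}\lambda_{qy},\qquad
\omega_{pw}=-\lambda_{pw}+\sum_q\lambda_{qp}\lambda_{qw}\quad\text{for }p\in L_w.
\]
Hence $L_x\cap L_y\ne\emptyset$. Moreover, every $p\in L_w$ is a sibling of $w$ or satisfies $L_p\cap L_w\ne\emptyset$. We prove two claims together, by induction on $w$:
\begin{enumerate}
\item[(a)] if $L_w$ meets $A_v$ for some $v$, then $w$ has a sibling in $A_v$;
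\item[(b)] $L_w\subseteq A_w$.
\end{enumerate}

For (a), let $p$ be the first node of $L_w\cap A_v$. By induction $L_p\subseteq A_p\subseteq A_v$, so a node of $L_p\cap L_w$ would be an earlier element of $L_w\cap A_v$. Thus $p$ is a sibling of $w$.

For (b), go through the nodes $p\in L_w$ in increasing order. Each is a parent of $w$. If $p$ is not a sibling of $w$, then $L_p$ contains an earlier node of $L_w$, which already lies in $A_w$. By (a) for $p$, the node $p$ then has a sibling in $A_w$. In either case (C1) gives $p\in A_w$.

By (b), a node of $L_x\cap L_y$ lies in both $A_x$ and $A_y$. Now apply (a) to $x$ and to $y$.
\end{proof}

Let $S_v$ be the union of all clusters with root $v$. This set consists of ancestors of $v$, is connected by bidirected edges, and contains $A_s$ for each $s\in S_v$. We say that $S_u$ and $S_v$ \emph{touch} if they intersect or are joined by a bidirected edge.

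\begin{lemma}\label{lem:touch}
The sets $S_v$ have the following properties.
\begin{enumerate}
\item[(a)] A node with both a child and a sibling in $S_v$ lies in $S_v$.
\item[(b)] If $u<v$, $u\notin S_v$, and $S_u$ touches $S_v$, then $v$ has a sibling in $S_u$.
\item[(c)] If $u$ has a child in $S_v$ and $S_u$ touches $S_v$, then $u\in S_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $u$ have a child in $A$ and a sibling in $A'$, where both clusters have root $v$. Then $u<v$, and $u$ is adjacent to $v$ in $\cG$ by Lemma~\ref{lem:cluster}. If $u\to v$, then $u$ lies in $A'$ or can be added to it by (C1). Otherwise $u$ has a sibling in $A_v$ by Lemma~\ref{lem:exact}, so $u$ lies in $A\cup A_v$ or can be added to it.

(b) The set $S_u$ is connected and not contained in $S_v$. So some $s\in S_u\setminus S_v$ has a sibling in $S_v$. Then $s<v$, and $s$ is adjacent to $v$ in $\cG$ by Lemma~\ref{lem:cluster}. By (a), $s$ is not a parent of $v$. Lemma~\ref{lem:exact} now gives $v$ a sibling in $A_s\subseteq S_u$.

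(c) Suppose $u\notin S_v$. Then $u<v$, and $u$ is adjacent to $v$ in $\cG$. By (a), $u$ has no sibling in $A_v$, so $u\to v$ by Lemma~\ref{lem:exact}. By (b), $v$ has a sibling in some cluster with root $u$. Rule (C2) then gives $u\in S_v$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hull}]
Let $\cG'$ contain $u\to v$ if $u\notin S_v$ has a child in $S_v$. Let it contain $u\bi v$ if $u\ne v$ and $S_u$ touches $S_v$. Directed edges respect the order $<$, so $\cG'$ is acyclic. It is simple by Lemma~\ref{lem:touch}(c).

By Lemma~\ref{lem:cluster}, the ends of a directed edge of $\cG'$ are adjacent in $\cG$. For a bidirected edge with ends $u<v$, Lemma~\ref{lem:touch}(b) shows that $u\in S_v$ or that $v$ has a sibling in $S_u$. So Lemma~\ref{lem:cluster} applies again.

In the equation of $X_v$ for $\cH$, repeatedly substitute the equations of the nodes in $S_v\setminus\{v\}$. This expresses $X_v$ as a linear combination of its parents in $\cG'$ plus an error
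\[
\epsilon'_v=\sum_{h\in R_{S_v}}b_{hv}\eta_h.
\]
If $h$ lies in both $R_{S_u}$ and $R_{S_v}$, then $S_u$ and $S_v$ touch. Hence each vector $b_h=(b_{hv})_{v\in V}$, extended by zeros, is supported on a clique of $(V,B')$. The errors $\epsilon'_v$ have covariance matrix $\sum_h\mathrm{Var}(\eta_h)\,b_hb_h^T$, which is positive definite because the covariance matrix of $(X_v)_{v\in V}$ is.
\end{proof}

\section{Maximal ancestral graphs}\label{sec:mag}

We now prove that $(\ast)$ is necessary. Two graphs are \emph{Markov equivalent} if they have the same m-separations. We use the following known facts.
\begin{enumerate}
\item[(F1)] A conditional independence holds throughout the model of an acyclic mixed graph if and only if the corresponding m-separation holds \cite{SRMSG}.
\item[(F2)] Every acyclic mixed graph $\cF$ is Markov equivalent to the following maximal ancestral graph. Two nodes are adjacent if no set m-separates them in $\cF$. The edge is $u\to v$ if $u$ is an ancestor of $v$ in $\cF$, and it is bidirected if neither node is an ancestor of the other. Moreover, no set m-separates the ends of a path whose interior nodes are all colliders and ancestors of an end. (Apply \cite[\S4]{RS} to the digraph obtained by subdividing the bidirected edges of $\cF$.)
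\item[(F3)] Markov equivalent maximal ancestral graphs have the same adjacencies and the same unshielded colliders. On a path that is discriminating for a node in both graphs, they agree on whether that node is a collider \cite[Proposition~1]{ZS}.
\item[(F4)] Any two Markov equivalent maximal ancestral graphs are connected by a sequence of such graphs, all Markov equivalent, in which each step exchanges a single edge $u\to v$ for $u\bi v$ or conversely \cite[Theorem~3]{ZS}.
\end{enumerate}

\begin{lemma}\label{lem:invariant}
If two maximal ancestral graphs are Markov equivalent and one of them satisfies $(\ast)$, then so does the other.
\end{lemma}

\begin{proof}
By (F4), it suffices to treat graphs $\cG_1$ and $\cG_2$ that differ only in that $\cG_1$ has $u\to v$ where $\cG_2$ has $u\bi v$. Write $B_i$ and $K_i$ for the objects belonging to $\cG_i$.

The edge $u\to v$ is invisible in $\cG_1$. Otherwise some $z$ not adjacent to $v$ has an edge into $K_1(u,v)$. Continuing within $K_1(u,v)$ to $u$ and then to $v$ gives an unshielded triple or a discriminating path for $u$. On this path $u$ is a collider in $\cG_2$ but not in $\cG_1$, contradicting (F3).

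Suppose $\cG_2$ satisfies $(\ast)$. A cycle in $B_1$ is a cycle in $B_2$, so it has a chord that is bidirected or invisible in $\cG_2$. A bidirected chord is in $B_1$ or becomes the invisible edge $u\to v$. Consider an invisible chord $t\to b$. If $b=v$ and $u\in K_1(t,v)$, then $K_1(t,v)=K_1(u,v)$, so the chord is invisible in $\cG_1$. In all other cases $K_1(t,b)\subseteq K_2(t,b)$. Every arrowhead of $\cG_1$ is present in $\cG_2$, so the chord is again invisible in $\cG_1$.

Suppose $\cG_1$ satisfies $(\ast)$. By \eqref{eq:K}, adding to $B_1$ all edges $k\bi v$ with $k\in K_1(u,v)$ gives an admissible set. Extend it to a maximal one, $B^+$. Then $B_2\subseteq B^+$, and $(V,B^+)$ is decomposable by Proposition~\ref{prop:maximal}. A cycle of length at least four in $B_2$ thus has a chord in $B^+$. This chord lies in $B_2$, or it is a directed edge $t\to b$ of $\cG_2$ with $t\prec b$. In the latter case the proof of Lemma~\ref{lem:invisible} shows that it is invisible in $\cG_2$, because all directed edges of $\cG_2$ are in $\cG_1$ and all its bidirected edges are in $B^+$.
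\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:mag}]
Let $\cG$ be maximal ancestral and strictly Gaussian causal. Theorem~\ref{thm:simple} and Lemma~\ref{lem:closed} give a simple graph $\cG'$ with the same adjacencies and the same model as $\cG$, and with decomposable bidirected part. By (F1), $\cG'$ is Markov equivalent to $\cG$. Let $\cG''$ be the maximal ancestral graph that (F2) associates with $\cG'$. By (F3), all three graphs have the same adjacencies. Every arrowhead of $\cG''$ is present in $\cG'$.

A bidirected cycle of length at least four in $\cG''$ is therefore bidirected in $\cG'$, where it has a bidirected chord. Suppose this chord becomes $t\to v$ in $\cG''$. Let $z\notin K(t,v)$ be a parent or sibling in $\cG''$ of a node $k\in K(t,v)$. Then $\cG'$ contains a path that starts with an edge from $z$ into $k$ and continues as $k\bi\cdots\bi t\bi v$, with all interior nodes in $K(t,v)$. These nodes are colliders and ancestors of $v$. By (F2), $z$ is adjacent to $v$, so $t\to v$ is invisible. Hence $\cG''$ satisfies $(\ast)$, and by Lemma~\ref{lem:invariant} so does $\cG$.
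\end{proof}

It is suggested in \cite{FKD} to apply Theorem~\ref{thm:FKD} after passing to a Markov equivalent ancestral graph. This does not find all strictly Gaussian causal graphs, so $\cG'$ in Theorem~\ref{thm:main} cannot be required to be ancestral.

\begin{example}
Let $\cG$ have the edges
\[
1\bi2\bi3\bi4\bi1,\qquad 1\to3,\qquad 1\to5\to3,\qquad 6\to5,\qquad 7\to2,\qquad 8\to4.
\]
This graph is maximal ancestral. The chord $1\to3$ is invisible, so $\cG$ is strictly Gaussian causal. An ancestral graph with the same model has the same adjacencies and m-separations, and hence the same unshielded colliders. These force the four edges of the cycle to be bidirected, and they force $1\to5\to3$. The chord must then be directed, so the bidirected part is not decomposable.
\end{example}

\section{A graph that is not simple}\label{sec:counter}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
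Let $\cG$ be the stated graph, and let $\cD$ be the digraph that replaces each bidirected edge by a hidden common parent. Let $M$ be the set of positive definite matrices such that
\[
\sigma_{13}=0,\qquad\text{and}\qquad\sigma_{24}=0\ \text{ whenever }\ \sigma_{14}=\sigma_{34}=0.
\]
In $\N(\cG)$ we have $\sigma_{13}=0$ and $\sigma_{24}=\lambda_{12}\sigma_{14}+\lambda_{32}\sigma_{34}$. Thus $\N_V(\cD)\subseteq\N(\cG)\subseteq M$.

Conversely, let $\Sigma\in M$. The matrix $\Omega=(I-\Lambda)^T\Sigma(I-\Lambda)$ has $\omega_{13}=0$ and
\[
\omega_{12}=\sigma_{12}-\lambda_{12}\sigma_{11},\qquad
\omega_{24}=\sigma_{24}-\lambda_{12}\sigma_{14}-\lambda_{32}\sigma_{34}.
\]
If $\sigma_{34}\ne0$, we can choose $\Lambda$ with $\omega_{12}=\omega_{24}=0$. If $\sigma_{14}\ne0$, we can likewise achieve $\omega_{23}=\omega_{24}=0$. Otherwise $\Lambda=0$ gives $\omega_{14}=\omega_{24}=0$. In each case $\Sigma$ lies in the model of a subgraph of $\cG$ whose bidirected part is a path. By Theorem~\ref{thm:FKD}, $\Sigma\in\N_V(\cD)$. Hence $\N_V(\cD)=\N(\cG)=M$.

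Now suppose $\N(\cG')=M$, where $\cG'$ has decomposable bidirected part. Since $J_{13},J_{24}\notin M$, neither of the pairs $\{1,3\}$ and $\{2,4\}$ is adjacent in $\cG'$. By the trek rule, $\sigma_{uv}$ vanishes identically on a model if and only if no trek, that is, no walk without colliders, joins $u$ and $v$. So there is no trek between $1$ and $3$, while each of them has a trek to $2$ and a trek to $4$. An edge directed from $\{2,4\}$ to $\{1,3\}$ would extend one of these to a trek between $1$ and $3$. Thus all directed edges point from $\{1,3\}$ to $\{2,4\}$. When $\sigma_{11}=\sigma_{33}=1$, it follows that $\sigma_{ij}=\lambda_{ij}+\omega_{ij}$ for $i\in\{1,3\}$ and $j\in\{2,4\}$, and that
\begin{equation}\label{eq:24}
\sigma_{24}=\sigma_{12}\sigma_{14}+\sigma_{32}\sigma_{34}-\omega_{12}\omega_{14}-\omega_{32}\omega_{34}.
\end{equation}

By decomposability, one of the four possible bidirected edges is missing. As $M$ is symmetric in $1$ and $3$, we may assume that $\omega_{12}\omega_{14}$ is always zero. The matrix with unit diagonal, $\sigma_{14}=\sigma_{24}=1/2$ and all other off-diagonal entries zero lies in $M$. For this matrix, \eqref{eq:24} forces $\omega_{32}\omega_{34}\ne0$, and then $\lambda_{32}=-\omega_{32}$ and $\lambda_{34}=-\omega_{34}$ are nonzero. So node $3$ is joined to each of $2$ and $4$ by both kinds of edge.

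Take unit error variances, $\omega_{32}=\omega_{34}=1/2$, $\lambda_{32}=\lambda_{34}=-1/2$, and all other parameters zero. The resulting matrix in $\N(\cG')$ has $\sigma_{14}=\sigma_{34}=0$ and $\sigma_{24}=-1/4$. It does not lie in $M$, a contradiction.
\end{proof}

\section{Discussion}\label{sec:disc}

For identifiable graphs, Theorems~\ref{thm:main} and~\ref{thm:simple} replace a search over infinitely many digraphs by finitely many comparisons of semialgebraic sets. Strict Gaussian causality is therefore decidable in this class.

The theorems also bound the causality index of \cite{FKD}, which is the least number of hidden nodes needed. Take a perfect elimination ordering of the bidirected part of $\cG'$. For $\Omega\in\mathit{PD}(B')$ and small $\varepsilon>0$, the Cholesky factorization of $\Omega-\varepsilon I$ in this ordering has no fill-in. So it suffices to give each node but the last one hidden parent, shared with its later siblings. The causality index of an identifiable graph is thus either infinite or at most $|V|-1$.

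We have not characterized strict Gaussian causality for all acyclic mixed graphs, and three questions remain. First, the model of a simple graph that is not identifiable may fail to be closed, and we do not know whether equality of models can then be achieved in Theorem~\ref{thm:simple}. Second, we have a graphical criterion only for maximal ancestral graphs. Extending our proof to all identifiable graphs would require an analogue of (F4) for equality of their models; an algebraic test of equivalence for simple graphs is given in \cite{vO}. Third, Theorem~\ref{thm:counter} shows that graphs that are not simple need a different answer. The model in that example is a union of models with decomposable bidirected parts, and such unions may be the right objects to study in general.

\end{document}
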